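\documentclass[10pt]{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\Cov}{\operatorname{Cov}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
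\numberwithin{equation}{section}

\title{Random dynamical systems for McKean--Vlasov SDEs\\ via two linear estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Gess, Gvalani and Hu that a
McKean--Vlasov SDE, coupled with its nonlinear Fokker--Planck equation, generates
a random dynamical system on $\R^d\times\cP_p(\R^d)$.

Each equation is handled by one linear estimate. For the PDE, a comparison of
two linear equations gives existence, uniqueness and stability by contraction.
For the SDE, read as a rough differential equation, an inequality for finite
sequences gives non-explosion, convergence of the Euler scheme and uniqueness.
Measurability is inherited from the scheme.

The hypotheses are somewhat weaker than the original ones. Bounded and affine
diffusion coefficients are treated together, and the ensemble Kalman sampler and
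the Landau equation with Maxwell molecules are covered.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper is concerned with the pair of equations
\begin{subequations}\label{system}
\begin{align}
\dd Y_t&=b(Y_t,\mu_t)\,\dd t+\sigma(Y_t,\mu_t)\,\dd W_t, & Y_0&=y,\label{SDE}\\
\partial_t\mu_t&=\tfrac12D^2:\big(a(\cdot,\mu_t)\mu_t\big)
 -\nabla\cdot\big(b(\cdot,\mu_t)\mu_t\big), & \mu_0&=\mu.\label{PDE}
\end{align}
\end{subequations}
Here $W$ is a Brownian motion in $\R^d$, $\mu_t$ is a probability measure on
$\R^d$, $b$ takes values in $\R^d$, $\sigma$ takes values in $\R^{d\times d}$, and
$a=\sigma\sigma^*$. When $y$ is drawn from $\mu$ independently of $W$, the first
equation is a McKean--Vlasov SDE and the second describes its law. Leaving $y$
and $\mu$ unrelated turns \eqref{system} into an autonomous system for the pair
$(Y_t,\mu_t)$.

Gess, Gvalani and Hu \cite{GGH25} proved that this system generates a random
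dynamical system (RDS). The point of their theorem is that the cocycle identity
holds for all noise paths and all initial data at once, although the data range
over an infinite-dimensional space. Our aim is a simpler proof. We keep their
plan, which is to solve \eqref{PDE} first and then to solve \eqref{SDE} path by
path as a rough differential equation (RDE). What changes is how the two
equations are solved.

The first difficulty is that $a$ may be degenerate, and that only $a$, not
$\sigma$, is Lipschitz in the measure. In \cite{GGH25}, uniqueness for
\eqref{PDE} comes from duality. Existence comes from time discretisation and
tightness, under a stronger moment condition which is removed by a second
approximation. We apply duality instead to the \emph{linear} equations obtained
by freezing the measure in the coefficients (Lemma~\ref{lem:compare}). Banach's
fixed point theorem then solves \eqref{PDE} in one step.

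The second difficulty is that the coefficients of the RDE are unbounded and
depend on time. In \cite{GGH25}, affine $\sigma$ is treated by Schauder's
theorem. Bounded $\sigma$ is treated by solving the equation without drift,
differentiating and inverting its flow, and making a Doss--Sussmann
transformation. Uniqueness comes from a stability estimate for controlled paths,
and measurability from a Wong--Zakai approximation. We replace all of this by the
Euler--Cauchy argument for ordinary differential equations, based on one linear
inequality for finite sequences (Lemma~\ref{lem:linear}). Applied to an
approximate solution, the inequality excludes explosion. Applied to the
difference of two approximate solutions, it gives convergence of the Euler scheme
and uniqueness. The scheme is an explicit function of the noise and the initial
datum, so its limit is measurable.

The result is as follows. Its precise form, Theorem~\ref{thm:RDS}, contains
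\cite[Theorems 1.1 and 3.10]{GGH25}.

\begin{theorem}\label{thm:informal}
Under Assumptions~\ref{ass:PDE} and~\ref{ass:RDE}, the solutions of
\eqref{system} form an RDS $\varphi$ on $\R^d\times\cP_p(\R^d)$ which is
continuous in time. In particular, for all $s,t\ge0$, $\omega\in\Omega$ and
$(y,\mu)\in\R^d\times\cP_p(\R^d)$,
\[
\varphi\big(t+s,\omega,(y,\mu)\big)
=\varphi\big(t,\theta_s\omega,\varphi(s,\omega,(y,\mu))\big).
\]
\end{theorem}

\begin{remark}
We quote only textbook material: It\^o's theory of SDEs with Lipschitz
coefficients, Kolmogorov's backward equation, the existence of the rough
integral, and two properties of the It\^o lift of Brownian motion. No lemma of
\cite{GGH25} is used, and neither is any well-posedness theorem for RDEs or
McKean--Vlasov equations. The estimate of \cite[Theorem 3.8]{GGH25} for the
dependence on the rough path is not needed and is not reproved.
\end{remark}

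\subsection{Applications}

The two examples of \cite{GGH25} are the ensemble Kalman sampler of
\cite{GHLS20} and the Lagrangian form of the Landau equation with Maxwell
molecules. The first has a diffusion matrix which may be singular, and the second
has a diffusion coefficient of linear growth. In Section~\ref{sec:appl} we check
that Theorem~\ref{thm:informal} applies to both, for every $p\ge2$.

\subsection{Overview on the existing literature}

The theorem, the state space, the metric $\cD_p$ and the use of duality in this
metric are due to \cite{GGH25}, and we know of no other proof of the theorem. The
same authors use it in \cite{GGH26} to study synchronisation by noise. General
background on RDS is in \cite{Arn98}. The construction of RDS from rough path
cocycles is due to Bailleul, Riedel and Scheutzow \cite{BRS17}.

Duality with the backward equation is Holmgren's method. It was developed for
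nonlinear Fokker--Planck equations by Manita, Romanov and Shaposhnikov
\cite{MRS15}. Contraction arguments on curves of measures are classical, see
\cite{Dob79,Szn91}.

The Euler scheme for RDEs and the characterisation of solutions by a local
expansion are Davie's \cite{Dav07}. Lemma~\ref{lem:linear} rests on Young's
device of deleting partition points \cite{You36}, and it is a discrete relative
of the rough Gr\"onwall lemma of \cite{DGHT19}. Lejay \cite{Lej12} observed that
non-explosion is governed by $\nabla\sigma$ and $(\nabla\sigma)\sigma$. We take
the identity behind \eqref{taylor} from the notes of Caravenna, Gubinelli and
Zambotti \cite{CGZ}, whose discrete treatment of autonomous equations is the
closest to Section~\ref{sec:proofRDE}. An extension of that identity to all
orders is in \cite{ABZ26}. Other treatments of unbounded drifts or time-dependent
coefficients include \cite{RS17,LY25,Tap26}. Our contribution is the reduction of
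the whole theorem to two estimates obtained with these tools.

\subsection{Organisation of the paper}

Section~\ref{sec:setup} fixes the state space and the noise.
Section~\ref{sec:main} states the assumptions and the results for the PDE, the
RDE and the RDS. They are proved in the same order in Section~\ref{sec:proofs}.
Section~\ref{sec:appl} treats the examples.

\section{Set up and preliminaries}\label{sec:setup}

We write $\langle\mu,f\rangle=\int f\,\dd\mu$, $f_t=f(t,\cdot)$ and
$Y_{s,t}=Y_t-Y_s$. The symbols $\nabla$ and $D^2$ refer to the space variable.
The constant $C$ may change from line to line.

A metric dynamical system is a probability space $(\Omega,\mathcal F,\mathbb P)$
with a jointly measurable group $(\theta_t)_{t\in\R}$ of measure-preserving maps.

\begin{definition}
An \emph{RDS} on a metric space $E$, equipped with its Borel $\sigma$-algebra, is
a jointly measurable map $\varphi:[0,\infty)\times\Omega\times E\to E$ such that
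$\varphi(0,\omega,\cdot)$ is the identity and
$\varphi(t+s,\omega,\cdot)=\varphi(t,\theta_s\omega,\cdot)\circ\varphi(s,\omega,\cdot)$
for all $s,t\ge0$ and all $\omega\in\Omega$.
\end{definition}

For $p\ge1$, let $\cP_p=\cP_p(\R^d)$ consist of the probability measures with
$M_p(\mu):=\int|y|^p\,\dd\mu<\infty$. Following \cite{GGH25}, put
\[
\cK_p=\big\{f\in C^2(\R^d):|\nabla f(y)|,\,|D^2f(y)|\le1+|y|^{p-1}\big\},
\qquad
\cD_p(\mu,\nu)=\sup_{f\in\cK_p}\langle\mu-\nu,f\rangle .
\]
The state space is $\sE_p=\R^d\times\cP_p$ with the metric
$|y-y'|+\cD_p(\mu,\mu')$. Its Borel $\sigma$-algebra is the product one, because
$\R^d$ has a countable base.

Let $\psi(y)=(1+|y|^2)^{p/2}$, which is a multiple of an element of $\cK_p$. Fix
$\chi\in C_c^\infty(\R^d;[0,1])$ equal to $1$ on the unit ball. For $R\ge1$, the
cut-off $\chi_R=\chi(\cdot/R)$ satisfies
\begin{equation}\label{cutoff}
(1+|y|)\,|\nabla\chi_R(y)|+(1+|y|)^2|D^2\chi_R(y)|\le C\,\mathbf 1_{\{|y|\ge R\}}.
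\end{equation}

\begin{lemma}\label{lem:metric}
For $p\ge2$, $(\cP_p,\cD_p)$ is a complete metric space. If $\xi_n\to\xi$ in
$L^p$, then $\cD_p(\Law\xi_n,\Law\xi)\to0$.
\end{lemma}

\begin{proof}
For $f\in\cK_p$ we have $|f(x)-f(y)|\le C(1+|x|+|y|)^{p-1}|x-y|$. By H\"older's
inequality, this shows that $\cD_p$ is finite and gives the second claim. Every
function in $C_c^\infty$ has a nonzero multiple in $\cK_p$, so $\cD_p$ is a metric.

Let $(\mu_n)$ be Cauchy. Then $\langle\mu_n,\psi\rangle$ is bounded, so a
subsequence $(\mu_{n_k})$ converges weakly to some $\mu\in\cP_p$. If $f\in\cK_p$
and $f(0)=0$, then $\chi_Rf\in C\cK_p$ by \eqref{cutoff}. Hence
\[
\langle\mu_n-\mu,f\rangle
=\lim_{R\to\infty}\lim_{k\to\infty}\langle\mu_n-\mu_{n_k},\chi_Rf\rangle
\le C\sup_{k\ge n}\cD_p(\mu_n,\mu_k),
\]
and so $\cD_p(\mu_n,\mu)\to0$.
\end{proof}

Fix $\alpha\in(1/3,1/2)$. A \emph{rough path} $\bX=(X,\XX)$ on $[0,T]$ consists of
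a path $X$ in $\R^d$ and tensors $\XX_{s,t}\in\R^d\otimes\R^d$ such that, for
$s\le u\le t$,
\[
|X_{s,t}|\le C(t-s)^\alpha,\qquad|\XX_{s,t}|\le C(t-s)^{2\alpha},\qquad
\XX_{s,t}=\XX_{s,u}+\XX_{u,t}+X_{s,u}\otimes X_{u,t}.
\]
The last identity is Chen's relation. A pair of paths $(A,\Gamma)$ is
\emph{controlled} if $\Gamma$ is $\alpha$-H\"older and
$A_{s,t}-\Gamma_sX_{s,t}=O((t-s)^{2\alpha})$. Let $A$ be matrix-valued, and use
the convention $\Gamma(w\otimes w')=(\Gamma w)w'$. By \cite{Gub04}, see
\cite[Theorem 4.10]{FH20}, the sums $\sum(A_uX_{u,v}+\Gamma_u\XX_{u,v})$ over the
steps $[u,v]$ of a partition of $[s,t]$ converge as the mesh tends to zero. The
limit is the rough integral, and it satisfies
\begin{equation}\label{integral}
\int_s^tA\,\dd\bX=A_sX_{s,t}+\Gamma_s\XX_{s,t}+O((t-s)^{3\alpha}).
\end{equation}

\begin{definition}
A \emph{rough cocycle} assigns to each $\omega\in\Omega$ a pair $\bX(\omega)$
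which is a rough path on every $[0,T]$, in such a way that
$\bX_{s,t}=(X_{s,t},\XX_{s,t})$ is measurable in $\omega$ and
\begin{equation}\label{shift}
\bX_{s,t}(\theta_r\omega)=\bX_{s+r,t+r}(\omega)
\qquad\text{for all }\omega\in\Omega,\ r\ge0,\ 0\le s\le t.
\end{equation}
\end{definition}

We work with an arbitrary rough cocycle. The one relevant to \eqref{SDE}, and
used in \cite{GGH25}, is the It\^o lift
$\WW_{s,t}=\int_s^tW_{s,r}\otimes\dd W_r$. For completeness we construct it, in
the spirit of \cite{Kar95}. On two-sided Wiener space, with $W(\omega)=\omega$ and
$\theta_r\omega=\omega_{r+\cdot}-\omega_r$, set
\[
\omega^n_r=2^n\int_{r-2^{-n}}^r\omega_u\,\dd u,\qquad
\WW^n_{s,t}(\omega)=\int_s^t(\omega^n_r-\omega_s)\otimes\dd\omega_r .
\]
As $\omega^n$ is $C^1$, integration by parts defines $\WW^n$ for every $\omega$,
and Chen's relation and \eqref{shift} hold for it with all real $r$ and $s\le t$.
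Let $\Omega$ be the set of $\omega$ for which $\WW^n(\omega)$ converges locally
uniformly to a limit $\WW(\omega)$ such that $(\omega,\WW(\omega))$ is a rough path
on bounded intervals. This set is Borel and shift invariant, and
$\mathbf W=(W,\WW)$ is a rough cocycle on it. The integrand above is adapted and
$\E|\omega^n_r-\omega_r|^2\le d\,2^{-n}$. By Doob's inequality and the
Borel--Cantelli lemma, $\WW^n$ therefore converges locally uniformly to the It\^o
lift almost surely. That lift is almost surely a rough path
\cite[Proposition 3.4]{FH20}, so $\Omega$ has full measure.

\section{Main results}\label{sec:main}

\subsection{Well-posedness of McKean--Vlasov PDEs}

\begin{assumption}\label{ass:PDE}
There are $\kappa\ge2$, $c>0$ and a nondecreasing function $\Lambda$ such that the
following hold for all $y\in\R^d$, $M\ge0$ and $\mu,\nu\in\cP_\kappa$ with
$M_\kappa(\mu),M_\kappa(\nu)\le M$.
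\begin{enumerate}[(i)]
\item The functions $b(\cdot,\mu)$ and $\sigma(\cdot,\mu)$ are $C^2$. Their first
and second derivatives, and $|b(0,\mu)|$, are bounded by $\Lambda(M)$.
\item The map $\sigma(y,\cdot)$ is continuous on $\cP_\kappa$, and
\[
|b(y,\mu)-b(y,\nu)|+|a(y,\mu)-a(y,\nu)|\le\Lambda(M)(1+|y|)\,\cD_\kappa(\mu,\nu).
\]
\item Both $b(y,\mu)\cdot y$ and $|\sigma(y,\mu)|^2$ are at most
$c\,(1+|y|^2+M_\kappa(\mu)^{2/\kappa})$.
\end{enumerate}
\end{assumption}

From now on $p\ge\kappa$ is fixed. Call a curve $m:[0,T]\to\cP_p$
\emph{admissible} if $\sup_tM_p(m_t)<\infty$ and $b(y,m_t)$, $\sigma(y,m_t)$ are
continuous in $(t,y)$. For such a curve, let
\[
L^m_tf=b(\cdot,m_t)\cdot\nabla f+\tfrac12\,a(\cdot,m_t):D^2f .
\]

\begin{definition}[Solution to the nonlinear Fokker--Planck equation]
A measurable curve $(\mu_t)_{t\le T}$ with $\sup_tM_p(\mu_t)<\infty$ is
\emph{driven by} an admissible curve $m$ if
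\begin{equation}\label{weak}
\langle\mu_t,f\rangle-\langle\mu_0,f\rangle=\int_0^t\langle\mu_s,L^m_sf\rangle\,\dd s
\qquad\text{for all }f\in C_c^2(\R^d),\ t\le T.
\end{equation}
A \emph{solution} of \eqref{PDE} is an admissible curve which is driven by itself.
\end{definition}

\begin{remark}\label{rem:test}
In \cite[Definition 3.2]{GGH25} the test functions range over $\cK_p$. Using
fewer of them only strengthens uniqueness. For existence nothing is lost, because
Lemma~\ref{lem:test} extends \eqref{weak} to every $f\in\cK_p$ for which the
right-hand side is an absolutely convergent integral. This is all of $\cK_p$ when
$\sigma$ is bounded in $y$. When $\sigma$ grows linearly, $L^m_sf$ can be of order
$|y|^{p+1}$, and the proviso is needed for the integral to be defined.
\end{remark}

\begin{theorem}\label{thm:PDE}
Under Assumption~\ref{ass:PDE}, for every $\mu\in\cP_p$, equation \eqref{PDE} has
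exactly one solution $t\mapsto S_t\mu$ on each interval $[0,T]$. It is continuous
for $\cD_p$ and satisfies $S_{t+s}=S_t\circ S_s$. Moreover,
\[
\sup_{t\le T}\cD_p(S_t\mu,S_t\nu)\le C\,\cD_p(\mu,\nu),
\]
where $C$ is uniform over $\mu,\nu$ with bounded $p$-th moments.
\end{theorem}

\subsection{Well-posedness of time-inhomogeneous RDEs with drift}

Let $\bX$ be a rough path on $[0,T]$, and let $\bar b,\bar\sigma$ be functions on
$[0,T]\times\R^d$ with values in $\R^d$ and $\R^{d\times d}$. We consider
\begin{equation}\label{RDE}
Y_t=y+\int_0^t\bar b_s(Y_s)\,\dd s+\int_0^t\bar\sigma_s(Y_s)\,\dd\bX_s .
\end{equation}
Write $\bar G=(\nabla\bar\sigma)\bar\sigma$. Thus $\bar G_t(x)w$ is the derivative
of the matrix $\bar\sigma_t$ at $x$ in the direction $\bar\sigma_t(x)w$.

\begin{definition}\label{def:regular}
We call $\bar\sigma$ \emph{regular} if it is twice differentiable in space,
$\bar\sigma$ and $\bar G$ are Lipschitz on $[0,T]\times\R^d$, and
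$\nabla\bar\sigma$ and $D^2\bar\sigma$ are locally Lipschitz on $[0,T]\times\R^d$.
\end{definition}

\begin{definition}[Solution to RDEs]
A path $Y$ is a \emph{solution} of \eqref{RDE} if $(Y,\bar\sigma(\cdot,Y))$ is
controlled and \eqref{RDE} holds for all $t\le T$. The rough integral is that of
the pair $(\bar\sigma(\cdot,Y),\bar G(\cdot,Y))$, which is controlled by
\eqref{taylor} below.
\end{definition}

The \emph{Euler scheme} $Y^n$ is defined on $\pi_n=\{kT2^{-n}:0\le k\le2^n\}$ by
$Y^n_0=y$ and, for consecutive points $s<t$ of $\pi_n$,
\begin{equation}\label{euler}
Y^n_t=Y^n_s+\bar b_s(Y^n_s)(t-s)+\bar\sigma_s(Y^n_s)X_{s,t}+\bar G_s(Y^n_s)\XX_{s,t}.
\end{equation}

\begin{theorem}\label{thm:RDE}
Let $\bar b$ be continuous, and Lipschitz in space uniformly in time. Let
$\bar\sigma$ be regular. Then \eqref{RDE} has exactly one solution $Y$ for every
$y\in\R^d$, and $\max_{t\in\pi_n}|Y^n_t-Y_t|\to0$.
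\end{theorem}

\subsection{Generation of random dynamical systems}

\begin{assumption}\label{ass:RDE}
For every $\mu\in\cP_p$ and $T>0$, the function
$\bar\sigma_t(y)=\sigma(y,S_t\mu)$ is regular on $[0,T]\times\R^d$.
\end{assumption}

\begin{theorem}\label{thm:RDS}
Let Assumptions~\ref{ass:PDE} and~\ref{ass:RDE} hold with $p\ge\kappa$, and let
$\bX$ be a rough cocycle. For all $\omega\in\Omega$ and $(y,\mu)\in\sE_p$, the RDE
\begin{equation}\label{MVRDE}
\dd Y_t=b(Y_t,S_t\mu)\,\dd t+\sigma(Y_t,S_t\mu)\,\dd\bX_t(\omega),\qquad Y_0=y,
\end{equation}
has a unique solution $\phi_t(\omega,y,\mu)$ on $[0,\infty)$. The map
\[
\varphi\big(t,\omega,(y,\mu)\big)=\big(\phi_t(\omega,y,\mu),S_t\mu\big)
\]
is an RDS on $\sE_p$ and is continuous in $t$. If $\bX=\mathbf W$, then for each
$(y,\mu)$ the process $\phi_t(\cdot,y,\mu)$ solves the It\^o equation \eqref{SDE}.
\end{theorem}

\begin{remark}
The hypotheses of \cite[Theorem 3.10]{GGH25} imply ours.
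Assumption~\ref{ass:PDE} restates their Assumption 3.1. The only addition is the
continuity of $\sigma(y,\cdot)$, which is all that we keep of their
Assumption 3.9.

Their Assumption 3.7 asks for one of two things along solutions of \eqref{PDE}.
Either $\bar\sigma$ is bounded together with its derivatives of order up to one in
time and four in space, or $\bar\sigma_t(y)=a_0y+a_1(t)$ with $a_0$ linear and
$a_1\in C^1$. In both cases $\bar\sigma$ is regular. That assumption is phrased
for solutions which, for an exponent $q\ge1$, satisfy \eqref{weak} on $\cK_q$ and
are Lipschitz in time for $\cD_q$. Their proof applies it to every solution, as we
do. By Lemma~\ref{lem:test}, the curve $S_t\mu$ has these two properties for
$q=p-1$, and also for $q=p$ when $\sigma$ is bounded in $y$.
\end{remark}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:PDE}}

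On $\cP_p$ we have $M_\kappa^{1/\kappa}\le M_p^{1/p}$ and $\cD_\kappa\le2\cD_p$.
Hence Assumption~\ref{ass:PDE} also holds with $p$ in place of $\kappa$, and we
may take $\kappa=p$. The coefficients $b$ and $\sigma$ are then continuous on
$\sE_p$. They grow at most linearly in $y$, uniformly over measures with bounded
$p$-th moments. In particular, every $\cD_p$-continuous curve is admissible.

We first enlarge the class of test functions.

\begin{lemma}\label{lem:test}
Let $(\mu_s)$ be driven by $m$. Let $u\in C^{1,2}([0,t]\times\R^d)$ satisfy
$|\nabla u|\le C(1+|y|^{p-1})$, and suppose that $(\partial_s+L^m_s)u$ is
integrable for $\mu_s(\dd y)\,\dd s$. Then
\[
\langle\mu_t,u_t\rangle-\langle\mu_0,u_0\rangle
=\int_0^t\langle\mu_s,(\partial_s+L^m_s)u_s\rangle\,\dd s .
\]
\end{lemma}

\begin{proof}
Suppose first that $u$ has compact support. For $r<r'$, \eqref{weak} gives
\[
\langle\mu_{r'},u_{r'}\rangle-\langle\mu_r,u_r\rangle
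=\int_r^{r'}\big(\langle\mu_{r'},\partial_su_s\rangle
+\langle\mu_s,L^m_su_r\rangle\big)\,\dd s .
\]
Sum over a partition of $[0,t]$ and let the mesh tend to zero. Since \eqref{weak}
makes $s\mapsto\mu_s$ weakly continuous, the claim follows. In general, apply this
to $\chi_Ru$. By \eqref{cutoff} and the linear growth of $b$ and $\sigma$,
\[
\big|(\partial_s+L^m_s)(\chi_Ru)-\chi_R(\partial_s+L^m_s)u\big|
\le C(1+|y|^p)\mathbf 1_{\{|y|\ge R\}},
\]
so we can let $R\to\infty$ by dominated convergence.
\end{proof}

We use the following classical form of Kolmogorov's backward equation
\cite[Section V.7]{Kry95}. Let the coefficients of an It\^o SDE be continuous on
$[0,t]\times\R^d$ and $C^2$ in space, with bounded first and second space
derivatives. Let $L_s$ be its generator and $\xi^{s,y}$ its solution started from
$y$ at time $s$. Let $f\in C^2$ have first and second derivatives of polynomial
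growth. Then $u_s(y)=\E f(\xi^{s,y}_t)$ is of class $C^{1,2}$ and
$(\partial_s+L_s)u=0$. It may be differentiated twice in $y$ under the
expectation, and the derivatives of $\xi^{s,y}$ solve the formally differentiated
SDEs. No ellipticity is required.

The next lemma is the first of our two estimates. Write
$\cD^*_t(m,n)=\sup_{s\le t}\cD_p(m_s,n_s)$.

\begin{lemma}\label{lem:compare}
Let $(\mu_t)$ be driven by $m$ and $(\nu_t)$ by $n$, and let all four curves have
$p$-th moments at most $M$. Then, with $C$ depending on the curves only through
$M$ and $T$,
\begin{equation}\label{compare}
\cD^*_t(\mu,\nu)\le C\,\cD_p(\mu_0,\nu_0)+C\int_0^t\cD^*_s(m,n)\,\dd s,
\qquad t\le T.
\end{equation}
\end{lemma}

\begin{proof}
Fix $t$ and $f\in\cK_p$. Let $u_s(y)=\E f(\xi)$, where $\xi=\xi^{s,y}_t$ comes from
the SDE with coefficients $b(\cdot,m_r)$ and $\sigma(\cdot,m_r)$. With
$J=\nabla_y\xi$ and $H=D_y^2\xi$,
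\[
\nabla u_s(y)=\E[\nabla f(\xi)J],\qquad
D^2u_s(y)=\E[D^2f(\xi)(J,J)+\nabla f(\xi)H].
\]
The process $J$ solves a linear SDE with coefficients bounded by $\Lambda(M)$. The
process $H$ solves the same equation with source terms bounded by $C|J|^2$. The
Burkholder--Davis--Gundy and Gr\"onwall inequalities therefore give
$\|J\|_{L^4}+\|H\|_{L^2}\le C$, and also $\|\xi\|_{L^{2p-2}}\le C(1+|y|)$. By the
Cauchy--Schwarz inequality, $u_s\in C\cK_p$ for all $s\le t$.

Assumption~\ref{ass:PDE}(ii) now yields
$|(L^n_s-L^m_s)u_s|\le C(1+|y|^p)\,\cD_p(m_s,n_s)$. Since
$(\partial_s+L^m_s)u=0$, Lemma~\ref{lem:test} applies to both curves and gives
\[
\langle\nu_t-\mu_t,f\rangle=\langle\nu_0-\mu_0,u_0\rangle
+\int_0^t\langle\nu_s,(L^n_s-L^m_s)u_s\rangle\,\dd s .
\]
Taking the supremum over $f$ bounds $\cD_p(\mu_t,\nu_t)$ by the right-hand side of
\eqref{compare}, which is nondecreasing in $t$.
\end{proof}

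\paragraph{Existence.}
Fix $\mu\in\cP_p$. For $m\in C([0,T];\cP_p)$, let $\Phi(m)_t$ be the law of
$\xi_t$, where
\[
\dd\xi_t=b(\xi_t,m_t)\,\dd t+\sigma(\xi_t,m_t)\,\dd W_t,\qquad\Law\xi_0=\mu .
\]
This SDE has Lipschitz coefficients, so $\xi$ has continuous paths and
$\E\sup_{t\le T}|\xi_t|^p<\infty$. Thus $\Phi(m)$ is $\cD_p$-continuous by
Lemma~\ref{lem:metric}, and it is driven by $m$ by It\^o's formula.

By Assumption~\ref{ass:PDE}(iii) and Young's inequality,
$L^m_t\psi\le c_1(\psi+\langle m_t,\psi\rangle)$ with $c_1=c_1(c,p,d)$. Let
\[
\cM=\big\{m\in C([0,T];\cP_p):\langle m_t,\psi\rangle\le
e^{2c_1t}\langle\mu,\psi\rangle\text{ for all }t\big\}.
\]
This set is nonempty, and it is complete for $\cD^*_T$ by Lemma~\ref{lem:metric}.
For $m\in\cM$, Lemma~\ref{lem:test} with $u=\psi$ shows that
$v(t)=\langle\Phi(m)_t,\psi\rangle$ is absolutely continuous with
$v'\le c_1v+c_1e^{2c_1t}v(0)$. Hence $v(t)\le e^{2c_1t}v(0)$, that is,
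$\Phi(m)\in\cM$. Iterating \eqref{compare} gives
\[
\cD^*_T(\Phi^km,\Phi^kn)\le\frac{(CT)^k}{k!}\,\cD^*_T(m,n),\qquad m,n\in\cM .
\]
Some iterate of $\Phi$ is therefore a contraction, and $\Phi$ has a fixed point.
This is a $\cD_p$-continuous solution of \eqref{PDE}.

\paragraph{Uniqueness.}
For two solutions $(\mu_t)$ and $(\nu_t)$, take $m=(\mu_t)$ and $n=(\nu_t)$ in
\eqref{compare}. Gr\"onwall's lemma gives
$\cD^*_T(\mu,\nu)\le C\,\cD_p(\mu_0,\nu_0)$. This proves uniqueness. It also proves
the stability estimate, because the definition of $\cM$ bounds the moments of a
solution by those of its initial datum. Finally, $t\mapsto S_{s+t}\mu$ is a
solution starting from $S_s\mu$, so $S_{s+t}=S_t\circ S_s$. \qed

\subsection{Proof of Theorem~\ref{thm:RDE}}\label{sec:proofRDE}

In this subsection we drop the bars from $\bar b,\bar\sigma,\bar G$. We begin with
the second of our two estimates, which concerns finite sequences only.

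\begin{lemma}\label{lem:linear}
Let $Y,A,\Gamma$ be functions on the points of a partition $\pi$ of $[0,T]$, with
values in vectors, matrices and $3$-tensors. Let $\delta\ge0$. For $s<t$ in $\pi$
put
\[
R_{s,t}=Y_{s,t}-A_sX_{s,t},\qquad
\Xi_{s,t}=A_sX_{s,t}+\Gamma_s\XX_{s,t},\qquad
Q_{s,t}=\sum_{[u,v]\subset[s,t]}\Xi_{u,v}-\Xi_{s,t},
\]
where the sum is over steps of $\pi$, and let
$N_t=\delta+\max_{r\in\pi,\,r\le t}|Y_r|$. Suppose that
\begin{enumerate}[(a)]
\item $|A_s|+|\Gamma_s|\le KN_s$ for all $s\in\pi$;
\item for all $s<t$ in $\pi$,
\[
|A_{s,t}-\Gamma_sX_{s,t}|+(t-s)^\alpha|\Gamma_{s,t}|
\le K\big((t-s)^{2\alpha}N_t+(t-s)^\alpha|Y_{s,t}|+|R_{s,t}|\big);
\]
\item $|Y_{s,t}-\Xi_{s,t}|\le KN_t(t-s)$ for every step $[s,t]$ of $\pi$.
\end{enumerate}
There are $h,C>0$, depending only on $K,T,\alpha,\bX$, such that if $\pi$ has mesh
at most $h$, then for all $s<t$ in $\pi$,
\[
N_T\le CN_0,\qquad|R_{s,t}|\le CN_0(t-s)^{2\alpha},\qquad
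|Q_{s,t}|\le CN_0(t-s)^{3\alpha}.
\]
\end{lemma}

\begin{proof}
Fix $\tau<\tau'$ in $\pi$. Let $N=N_{\tau'}$, and let $\rho$ be the maximum of
$|R_{s,t}|/(t-s)^{2\alpha}$ over $s<t$ in $\pi\cap[\tau,\tau']$. For such points,
(a) gives
\begin{equation}\label{holder}
|Y_{s,t}|\le C(N+\rho)(t-s)^\alpha .
\end{equation}
For $s<u<t$, Chen's relation gives
\[
\Xi_{s,u}+\Xi_{u,t}-\Xi_{s,t}
=(A_{s,u}-\Gamma_sX_{s,u})X_{u,t}+\Gamma_{s,u}\XX_{u,t}.
\]
By (b) and \eqref{holder}, this has norm at most $C(N+\rho)(t-s)^{3\alpha}$.

In any partition of $[s,t]$ into $k\ge2$ steps, some interior point has its two
neighbours at distance at most $2(t-s)/(k-1)$ from each other. Deleting that point
changes $\sum\Xi_{u,v}$ by at most $C(N+\rho)(t-s)^{3\alpha}(k-1)^{-3\alpha}$.
Delete the interior points of $\pi\cap[s,t]$ one at a time in this way. Since
$3\alpha>1$, we obtain
\begin{equation}\label{young}
|Q_{s,t}|\le C(N+\rho)(t-s)^{3\alpha}.
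\end{equation}
Now
\[
R_{s,t}=\sum_{[u,v]\subset[s,t]}(Y_{u,v}-\Xi_{u,v})+\Gamma_s\XX_{s,t}+Q_{s,t},
\]
so (c), (a) and \eqref{young} give $\rho\le CN+C(\tau'-\tau)^\alpha\rho$.

Let $\tau'-\tau\le2h$ with $h$ small. Then $\rho\le CN$, and \eqref{holder} gives
$N_{\tau'}\le N_\tau+Ch^\alpha N_{\tau'}$. Decreasing $h$, we get
$N_{\tau'}\le2N_\tau$. If the mesh is at most $h$, then $[0,T]$ is a union of at
most $1+T/h$ such intervals, so $N_T\le CN_0$. The bound on $R_{s,t}$ follows from
$\rho\le CN$ when $t-s\le2h$, and from $|R_{s,t}|\le CN_T$ otherwise. The bound on
$Q_{s,t}$ is then \eqref{young} with $[\tau,\tau']=[0,T]$.
\end{proof}

Next we record a Taylor estimate. For all $s\le t$ and $x,v,w\in\R^d$,
\begin{equation}\label{taylor}
|\sigma_t(x+v)-\sigma_s(x)-G_s(x)w|\le C\big(t-s+|v||w|+|v-\sigma_s(x)w|\big).
\end{equation}
As $\sigma$ is Lipschitz in time, it suffices to check this for $t=s$, and we omit
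the time index. With $x_\lambda=x+\lambda v$, the expression on the left is
\[
\int_0^1\Big(\big(G(x_\lambda)-G(x)\big)w
+\nabla\sigma(x_\lambda)\big(v-\sigma(x_\lambda)w\big)\Big)\,\dd\lambda .
\]
Since $\sigma$ and $G$ are Lipschitz, \eqref{taylor} follows.

For a path $Y$, or a function on a partition, define the \emph{defect}
\[
\Delta_{s,t}(Y)=Y_{s,t}-b_s(Y_s)(t-s)-\sigma_s(Y_s)X_{s,t}-G_s(Y_s)\XX_{s,t}.
\]
A continuous path $Y$ with $Y_0=y$ solves \eqref{RDE} if and only if it satisfies
Davie's condition
\begin{equation}\label{davie}
\Delta_{s,t}(Y)=o(t-s)\quad\text{as }t-s\to0,\text{ uniformly on }[0,T].
\end{equation}
Indeed, a solution satisfies \eqref{davie} by \eqref{integral} and the continuity
of $s\mapsto b_s(Y_s)$. Conversely, \eqref{davie} gives
$Y_{s,t}-\sigma_s(Y_s)X_{s,t}=O((t-s)^{2\alpha})$, so $(Y,\sigma(\cdot,Y))$ is
controlled. Summing \eqref{davie} over partitions of $[0,t]$ with vanishing mesh
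then yields \eqref{RDE}.

For $\eps\in[0,1]$, call a function $Y$ on a partition $\pi$ an
\emph{$\eps$-solution} if $Y_0=y$ and $|\Delta_{s,t}(Y)|\le\eps(t-s)$ for every
step $[s,t]$ of $\pi$. The Euler scheme is a $0$-solution on $\pi_n$. Below,
constants may depend on $y,T,\bX$ and the coefficients, but not on $\pi$ or
$\eps$. The mesh is assumed smaller than such a constant.

\paragraph{One approximate solution.}
Let $Y$ be an $\eps$-solution. Apply Lemma~\ref{lem:linear} with
$A_s=\sigma_s(Y_s)$, $\Gamma_s=G_s(Y_s)$ and $\delta=1$. Conditions (a) and (c)
hold because $\sigma$, $G$ and $b$ grow at most linearly. Condition (b) follows
from \eqref{taylor} with $(x,v,w)=(Y_s,Y_{s,t},X_{s,t})$ and the Lipschitz
continuity of $G$. Hence, for $s<t$ in $\pi$,
\begin{equation}\label{apriori}
|Y_t|\le C,\quad|Y_{s,t}|\le C(t-s)^\alpha,\quad
|R_{s,t}|\le C(t-s)^{2\alpha},\quad|Q_{s,t}|\le C(t-s)^{3\alpha}.
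\end{equation}

\paragraph{Two approximate solutions.}
Let $Y$ and $\tilde Y$ be $\eps$-solutions on the same partition, with remainders
$R$ and $\tilde R$ as in \eqref{apriori}. We claim that
\begin{equation}\label{difference}
\max_{t\in\pi}|Y_t-\tilde Y_t|\le C\eps .
\end{equation}
This is the conclusion $N_T\le CN_0$ of Lemma~\ref{lem:linear}, applied with
$\delta=\eps$ to
\[
Z=Y-\tilde Y,\qquad A_s=\sigma_s(Y_s)-\sigma_s(\tilde Y_s),\qquad
\Gamma_s=G_s(Y_s)-G_s(\tilde Y_s).
\]
The remainder of $Z$ is $R-\tilde R$. Conditions (a) and (c) hold because
$\sigma$, $G$ and $b$ are Lipschitz in space.

To check (b), fix $s<t$, put $w=X_{s,t}$, and define
\[
F(x,r)=\sigma_t\big(x+\sigma_s(x)w+r\big)-\sigma_s(x)-G_s(x)w,\qquad
H(x,v)=G_t(x+v)-G_s(x).
\]
Then
\[
A_{s,t}-\Gamma_sX_{s,t}=F(Y_s,R_{s,t})-F(\tilde Y_s,\tilde R_{s,t}),\qquad
\Gamma_{s,t}=H(Y_s,Y_{s,t})-H(\tilde Y_s,\tilde Y_{s,t}).
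\]
By \eqref{apriori}, the arguments lie in the convex region $|x|\le C$,
$|r|\le C(t-s)^{2\alpha}$, $|v|\le C(t-s)^\alpha$. There $\nabla_rF$ and
$\nabla_vH$ are bounded. Also $\nabla_xH=O((t-s)^\alpha)$, because $\nabla G$ is
locally Lipschitz. Finally, with $x'=x+\sigma_s(x)w+r$, the derivative of $F$ with
respect to $x$ in a direction $z$ is
\[
\big[\nabla\sigma_t(x')-\nabla\sigma_s(x)-D^2\sigma_s(x)\big(\sigma_s(x)w\big)\big]z
+\big[\nabla\sigma_t(x')-\nabla\sigma_s(x)\big]\big((\nabla\sigma_s(x)z)w\big).
\]
By Taylor's formula, the first bracket is $O((t-s)^{2\alpha})$ and the second is
$O((t-s)^\alpha)$. As $|w|\le C(t-s)^\alpha$, we get
$\nabla_xF=O((t-s)^{2\alpha})$. The mean value theorem now gives
\begin{align*}
|A_{s,t}-\Gamma_sX_{s,t}|&\le C\big((t-s)^{2\alpha}|Z_s|+|R_{s,t}-\tilde R_{s,t}|\big),\\
|\Gamma_{s,t}|&\le C\big((t-s)^\alpha|Z_s|+|Z_{s,t}|\big).
\end{align*}
This is (b), and \eqref{difference} is proved.

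\paragraph{Existence.}
Summing \eqref{euler} between any two points $s<t$ of $\pi_k$ gives
\[
\Delta_{s,t}(Y^k)=\sum_{[u,v]\subset[s,t]}\big(b_u(Y^k_u)-b_s(Y^k_s)\big)(v-u)+Q_{s,t}.
\]
By \eqref{apriori} and the uniform continuity of $b$ on bounded sets, there is a
continuous function $\eta$ with $\eta(0)=0$ such that, for all large $k$,
\begin{equation}\label{modulus}
|\Delta_{s,t}(Y^k)|\le\eta(t-s)\,(t-s),\qquad s<t\text{ in }\pi_k .
\end{equation}
So for $k\ge n$ and $n$ large, the restriction of $Y^k$ to $\pi_n$ is an
$\eta(T2^{-n})$-solution. By \eqref{difference},
$\max_{\pi_n}|Y^k-Y^n|\le C\eta(T2^{-n})$. Hence $Y^n$ converges at every point of
$\bigcup_k\pi_k$. The limit is $\alpha$-H\"older by \eqref{apriori}, so it extends
to a continuous path $Y$ on $[0,T]$. This path inherits \eqref{modulus} for all
$s<t$. It thus satisfies \eqref{davie} and is a solution.

\paragraph{Uniqueness.}
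By \eqref{davie}, the restriction of any solution $\tilde Y$ to $\pi_n$ is an
$\eps_n$-solution for large $n$, with $\eps_n\to0$. By \eqref{difference},
$\max_{\pi_n}|\tilde Y-Y^n|\to0$. Therefore $\tilde Y=Y$, and the scheme converges
as claimed. \qed

\subsection{Proof of Theorem~\ref{thm:RDS}}

Fix $\mu\in\cP_p$. The drift $\bar b_t(y)=b(y,S_t\mu)$ is continuous, and it is
Lipschitz in $y$ uniformly for $t\le T$. The coefficient $\bar\sigma$ is regular
by Assumption~\ref{ass:RDE}. Theorem~\ref{thm:RDE} therefore solves \eqref{MVRDE}
on each $[0,T]$, and by uniqueness these solutions agree on their common domains.
Both components of $\varphi$ are continuous in $t$, and $\varphi(0,\omega,\cdot)$
is the identity.

\paragraph{Cocycle property.}
Fix $s\ge0$ and $\omega$, and let $Y_t=\phi_t(\omega,y,\mu)$. We have
$S_{s+u}\mu=S_u(S_s\mu)$ and $\bX_{s+u,s+v}(\omega)=\bX_{u,v}(\theta_s\omega)$. So
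the defect of $Y$ on $[s+u,s+v]$ is also the defect of $Y_{s+\cdot}$ on $[u,v]$
for the equation with data $(\theta_s\omega,S_s\mu)$. By \eqref{davie},
$Y_{s+\cdot}$ solves that equation with initial value $Y_s$. Uniqueness gives
\[
\phi_{s+t}(\omega,y,\mu)=\phi_t\big(\theta_s\omega,\phi_s(\omega,y,\mu),S_s\mu\big).
\]
Together with $S_{s+t}=S_t\circ S_s$, this is the cocycle identity.

\paragraph{Measurability.}
For each $u$, the map $S_u$ is continuous. Hence $b(y,S_u\mu)$ and
$\sigma(y,S_u\mu)$ are continuous on $\sE_p$, and $\nabla\sigma(y,S_u\mu)$ is Borel
as a limit of difference quotients. Fix $t>0$ and run the scheme \eqref{euler}
with $T=t$. By induction over its steps, $Y^n_t$ is a measurable function of
$(\omega,y,\mu)$, and hence so is $\phi_t=\lim_nY^n_t$. By continuity in time,
$\varphi(t,\cdot,\cdot)=\lim_k\varphi(\lfloor kt\rfloor/k,\cdot,\cdot)$, so
$\varphi$ is jointly measurable.

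\paragraph{The It\^o equation.}
If $\bX=\mathbf W$, the same limit shows that $\phi_t(\cdot,y,\mu)$ is adapted to
the completed Brownian filtration. For an adapted controlled pair, the rough
integral against $\mathbf W$ equals the It\^o integral almost surely
\cite[Proposition 5.1]{FH20}. Thus \eqref{MVRDE} becomes \eqref{SDE}. \qed

\section{Applications}\label{sec:appl}

This section is not used in the proof of the main theorem. In both examples
$\kappa=2$, and the coefficients depend on $\mu$ only through its first and second
moments. These moments are Lipschitz for $\cD_2$, and Assumption~\ref{ass:PDE}
follows directly. It remains to check Assumption~\ref{ass:RDE}.

\subsection{Ensemble Kalman sampler}

Let $b(y,\mu)=-\Cov(\mu)\nabla V(y)$ and $\sigma(y,\mu)=\Cov(\mu)^{1/2}$. As in
\cite[Assumption 5.1]{GGH25}, suppose that $V\in C^3$ has bounded second and third
derivatives, and that $b(y,\mu)\cdot y\le c(1+|y|^2+M_2(\mu))$.

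\begin{proposition}
With these coefficients, \eqref{system} generates an RDS on $\sE_p$ for every
$p\ge2$.
\end{proposition}

\begin{proof}
Since $\nabla\sigma=0$, it suffices to show that $\Sigma_t^{1/2}$ is $C^1$ in $t$,
where $\Sigma_t=\Cov(S_t\mu)$. Let $(B_t)_{ij}$ be the covariance of $\partial_iV$
and $y_j$ under $S_t\mu$, and put $P_t=\frac12I-B_t$. This matrix is continuous in
$t$. Lemma~\ref{lem:test} with $u=y_i$ and $u=y_iy_j$ gives
$\dot\Sigma_t=P_t^*\Sigma_t+\Sigma_tP_t$. Hence $\Sigma_t=U_t^*\Sigma_0U_t$, where
$\dot U_t=U_tP_t$ and $U_0=I$. As $U_t$ is invertible, $\Sigma_t$ has constant
rank, so its nonzero eigenvalues stay away from zero on $[0,T]$. Therefore
$\Sigma_t^{1/2}=g(\Sigma_t)$ for a smooth function $g$, and this is $C^1$ in $t$.
\end{proof}

\subsection{Lagrangian formulation of the Landau equation}

Let $d=3$, and let $\mathsf m(\mu)$ be the mean of $\mu$. For Maxwell molecules,
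$b(y,\mu)=-2(y-\mathsf m(\mu))$ and $\sigma(y,\mu)=\sigma_0(y-\mathsf m(\mu))$,
where $\sigma_0$ is a linear map with
$\sigma_0(y)\sigma_0(y)^*=|y|^2I-y\otimes y$.

\begin{proposition}
With these coefficients, \eqref{system} generates an RDS on $\sE_p$ for every
$p\ge2$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:test} with $u=y_i$ shows that $\mathsf m(S_t\mu)$ is constant. So
$\bar\sigma$ is affine in $y$ and independent of $t$, and hence regular.
\end{proof}

\end{document}
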